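\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\BP}{\mathbb P}
\newcommand{\Ci}{C_{\infty}}
\newcommand{\Ki}{K_{\infty}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\oP}{\overline{\Psi}{}^r}
\newcommand{\oO}{\overline{\Omega}{}^r}
\newcommand{\oM}{\overline{M}{}^r(N)}
\newcommand{\Eis}{\mathbf{Eis}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\BF}{\boldsymbol{F}}
\newcommand{\BB}{\boldsymbol{B}}
\newcommand{\MT}{\mathcal T}
\newcommand{\bs}{\backslash}
\newcommand{\sect}[1]{\par\bigskip\medskip{\bf #1}\par\nopagebreak}

\begin{document}
\parindent=0pt
\parskip=7pt

\title[Drinfeld modular forms with level]
{On Drinfeld modular forms with level: A Schwarz lemma and the Eisenstein compactification}
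\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Gekeler's main theorems on Drinfeld modular forms of rank $r$ and level $N\in\F_q[T]$. These identify $\Ga(N)\bs\oO$ with the projective variety of the Eisenstein ring, identify the ring of modular forms with the integral closure of that ring, and characterize modular forms by boundedness on the fundamental domain. The main tool is a Schwarz lemma: on the unit ball of the cone over Drinfeld's space, bounded holomorphic functions are Lipschitz for an explicit metric that defines the strong topology. Its proof uses function theory in one variable only.
\end{abstract}

\maketitle

\sect{0. Introduction.}

(0.1) Let $A=\F_q[T]$, $r\geq 2$, and let $\Ga(N)\subset\Ga={\rm GL}(r,A)$ be the full congruence subgroup of a non-constant monic level $N$. Adding Drinfeld spaces of lower rank to the Drinfeld space $\Om^r$ gives a topological space $\oO$. Let $\Eis(N)$ be the ring generated by the Eisenstein series of weight $1$ and level $N$. The main results of Gekeler's paper \cite{G4} (5.8, 5.9, 7.4, 7.6 and 7.9 there) are the following.
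\begin{itemize}
\item[(A)] The Eisenstein series identify $\Ga(N)\bs\oO$ with the projective variety $\oM={\rm Proj}\,\Eis(N)$.
\item[(B)] For a weak modular form $f$ of level $N$ it is equivalent that $f$ extends continuously to the boundary, that $f$ is integral over the ring of forms of level $1$, and that all conjugates of $f$ are bounded on the fundamental domain. Such forms make up the integral closure of $\Eis(N)$, and the normalization map of $\oM$ is bijective.
\end{itemize}
We prove both in full. The precise statements are Theorems 4.2, 6.2 and 6.4.

(0.2) The hard step is to show that an integral or bounded form has a limit at each boundary point, in any codimension. In \cite{G4} this is deduced from the assertion that certain neighborhoods of the point remain analytically connected after the boundary is removed (see (7.4.3) there, and compare \cite{Ka}). The proofs of (A) and (B) also use Bartenwerfer's extension theorem \cite{Bar}, the boundedness criterion in level $1$ from \cite{G2}, a comparison of Newton polygons with successive minima, and a classification of boundary components modulo $\Ga(N)$. None of these is needed below.

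(0.3) We work on the cone $\Psi^r$ over $\Om^r$, whose points are discrete embeddings $\om:A^r\to\Ci$, and put
$$\|\om\|=\max_{0\neq v\in A^r}|\om(v)^{-1}|,\qquad
\delta(\om,\om')=\max_{0\neq v\in A^r}|\om(v)^{-1}-\om'(v)^{-1}|.$$
The metric $\delta$ extends to the boundary and defines Gekeler's topology. The new ingredient is Theorem 5.3:
\begin{quote}
{\it If $f$ is holomorphic on $\Psi^r$ and $|f|\leq 1$ on the ball $\|\om\|\leq 1$, then $|f(\om)-f(\om')|\leq\delta(\om,\om')$ on that ball.}
\end{quote}
No invariance of $f$ is assumed. To prove it, we go from $\om$ to $\om'$ in $2r$ steps, each of which changes a single basis vector of the lattice, and estimate each step by partial fractions. The inequality gives the limits at all boundary strata at once.

(0.4) The plan is as follows. Section 1 introduces the metric, and Section 2 treats the quotient by $\Ga$. In Section 3 we count the Eisenstein series and determine the $\Ga$-invariant forms. Then (A) follows in Section 4 from elementary invariant theory of the finite group $\Ga/\Ga(N)$. Section 5, which depends on Section 1 only, contains the Schwarz lemma, and (B) is derived in Section 6.

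(0.5) Some ideas are borrowed. The embedding by Eisenstein series goes back to Kapranov \cite{Ka}. The overall framework, including the use of the division polynomial, is that of \cite{G4}. Sums over primitive vectors were used by Hecke and Cornelissen, see \cite[(4.5)]{G4}. Reciprocals of linear maps, extended by zero, are the ``reciprocal maps'' of Pink--Schieder \cite{PS}, developed further by H\"aberli and Pink \cite{Ha,Pi2}. Baker \cite{Bak} puts metrics on spaces of lattices with level structure, defines modular forms by continuity on the completion, and compares them with Gekeler's. Other treatments of the boundary, valid for general coefficient rings, are \cite{Pi1,BBP,Ha,G7}. We have not found Theorem 5.3 in the literature.

We use no result of \cite{G4}. Apart from standard algebra and rigid geometry, we quote the existence of reduced bases (1.1), the classical theory of lattices and their uniformization (2.1), (2.2), and the Mittag-Leffler theorem (5.1). None of them concerns the boundary.

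{\bf Notation.}

$\F=\F_q$, $A=\F[T]$, $K=\F(T)$, $\Ki=\F((T^{-1}))$;\\
$\Ci$ the completion of an algebraic closure of $\Ki$, where $|T|=q$ and $|\Ci^*|=q^{\mathbb Q}$;\\
$d(z,W)$ the distance from $z\in\Ci$ to a subset $W$, and $\langle\,\cdots\rangle$ the $\Ki$-span;\\
$V=K^r\supset L=A^r$ (row vectors), and $L_U=L\cap U$ for a subspace $U$ of $V$;\\
$G=\Ga/\Ga(N)$, $\MT(N)=(N^{-1}L/L)\setminus\{0\}$;\\
$P$ the set of vectors that belong to some basis of $(A/N)^r$, and $c_r(N)=\#(P/\F^*)$.

Varieties are identified with their analytic spaces and their sets of $\Ci$-points. Their {\em strong topology} is the one defined by $|\,.\,|$. We recall that ${\rm SL}(m,A)\to{\rm SL}(m,A/N)$ is surjective, the target being generated by elementary matrices.

\sect{1. The space $\oP$ and its metric.}

(1.1) A {\em lattice} is a finitely generated $A$-submodule $\La$ of $\Ci$ that meets each ball in a finite set. It has a {\em successive minimum basis} (SMB): an $A$-basis $\la_1,\ldots,\la_s$ in which $\la_j$ is a shortest element of $\La\setminus\sum_{l<j}A\la_l$. An SMB is {\em orthogonal}, which means
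$$\Big|\sum a_j\la_j\Big|=\max|a_j\la_j|\qquad(a_j\in\Ki).$$
See \cite[Proposition 3.1]{GT}.

(1.2) For a subspace $0\neq U\subset V$, let $\Psi_U$ be the set of $K$-linear injections $\om:U\to\Ci$ for which $\La_\om:=\om(L_U)$ is a lattice. Equivalently, $\om$ maps a basis of $U$ to $\Ki$-independent elements. These elements are coordinates that make $\Psi_U$ an admissible open subspace of $\A^{\dim U}$. We write $\Psi^r=\Psi_V$, with standard coordinates $\om_1,\ldots,\om_r$, and $\oP$ for the disjoint union of all $\Psi_U$. The quotients by $\Ci^*$ are $\Om^r$ and $\oO$.

The group $\Ga$ acts by $(\ga\om)(v)=\om(v\ga)$, freely on $\Psi^r$. Since the $L_U$ are exactly the non-zero direct summands of $L$, we have:

(1.2.1) $\om\mapsto\La_\om$ is a bijection from $\Ga\bs\oP$ to the set of lattices of rank $1,\ldots,r$.

Expanding $v$ in a basis that $\om$ maps to an SMB, we also see:

(1.2.2) If linear maps $\eta_n:U\to\Ci$ converge pointwise to $\om\in\Psi_U$, there are $\eps_n\to 0$ such that $|\eta_n(v)-\om(v)|\leq\eps_n|\om(v)|$ for all $v\in U$.

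(1.3) The {\em strong topology} on $\oP$ is defined through its convergent sequences. Points $\om_n\in\Psi_{U_n}$ tend to $\om\in\Psi_U$ if $U\subset U_n$ for large $n$ and
\begin{itemize}
\item[(a)] $\om_n(v)\to\om(v)$ for each $v\in L_U$;
\item[(b)] $\inf\{|\om_n(v)| : v\in L_{U_n}\setminus L_U\}\to\infty$.
\end{itemize}
(In \cite[(1.9)]{G4} this is written for constant $U_n$. Modulo $\Ga(N)$ there is no difference, as the stabilizer of $\om$ in $\Ga(N)$ has finitely many orbits on the subspaces containing $U$.) The space $\oO$ carries the quotient topology.

For $\om\in\Psi_U$ put $\om^*(v)=\om(v)^{-1}$ if $0\neq v\in U$, and $\om^*(v)=0$ for all other $v\in V$. Define
$$\|\om\|=\max_{v\in L}|\om^*(v)|,\qquad\delta(\om,\eta)=\max_{v\in L}|\om^*(v)-\eta^*(v)|.$$
Then $\delta$ is an ultrametric on $\oP$. Both functions are $\Ga$-invariant, and they are divided by $|c|$ if the arguments are multiplied by $c\in\Ci^*$.

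{\bf 1.4 Lemma.} {\it The metric $\delta$ defines the strong topology, and $\Psi^r$ is dense in $\oP$.}

\begin{proof}
Condition (b) says that $\om_n^*\to\om^*$ uniformly on $L\setminus L_U$. Condition (a) gives $|\om_n^*-\om^*|\leq\eps_n\|\om\|$ on $L_U$ for large $n$, by (1.2.2). Conversely, if $\om_n^*\to\om^*$ on a basis of $L_U$, then $U\subset U_n$ for large $n$, and (a) holds.

Given $\om\in\Psi_U$, write $L=L_U\oplus\bigoplus Av_j$ and choose $\theta_j\in\Ci$ that are $\Ki$-independent modulo $\langle\om(U)\rangle$. Extend $\om$ to $\om_n\in\Psi^r$ by $v_j\mapsto T^n\theta_j$. As norms on a finite-dimensional $\Ki$-space are equivalent, there is $c>0$ with $|\om_n(v)|\geq cq^n$ for $v\in L\setminus L_U$. Thus $\om_n\to\om$.
\end{proof}

\sect{2. The quotient by $\Ga$.}

(2.1) We recall the functions attached to $\om\in\oP$ and $\La=\La_\om$ (\cite[Chapter 4]{Go}). The exponential function
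$$e_\om(z)=z\prod_{v\in L}(1-\om^*(v)z)=\sum_{k\geq0}\alpha_k(\om)z^{q^k}$$
is entire and $\F$-linear with kernel $\La$, and $e_\om(z)^{-1}=\sum_{\la\in\La}(z+\la)^{-1}$. For $0\neq a\in A$ we have $e_\om(az)=\phi^\om_a(e_\om(z))$, where
$$\phi_a^\om(X)=aX\prod_{0\neq\la\in a^{-1}\La/\La}\big(1-X/e_\om(\la)\big)=\sum_j\ell_j(a,\om)X^{q^j}.\leqno{(2.1.1)}$$
On coefficients, this functional equation reads
$$(a^{q^k}-a)\alpha_k=\ell_k(a)+\sum_{0<j<k}\ell_j(a)\alpha_{k-j}^{q^j}\qquad(k\geq1).$$
Put $g_j=\ell_j(T)$ and $\Mod=\Ci[g_1,\ldots,g_r]$. Induction on $k$ shows:

(2.1.2) For each non-constant $a$, the $\ell_j(a)$ generate the same $\Ci$-algebra as the $\alpha_k$. This algebra is therefore $\Mod$.

(2.2) Let $g=(g_1,\ldots,g_r)$. We use Drinfeld's uniformization (\cite[\S\S3, 6]{Dr}; see also \cite[Theorem 4.6.9]{Go} and \cite[\S1]{Pi1}) in the following form.

(2.2.1) Each polynomial $TX+x_1X^q+\cdots+x_sX^{q^s}$ with $x_s\neq0$ is $\phi_T$ for a unique lattice, which has rank $s$. By (1.2.1), $g:\Ga\bs\oP\to\Ci^r\setminus\{0\}$ is thus a bijection of sets.

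(2.2.2) $\Ga$ acts discontinuously on $\Psi^r$, and $g$ induces an isomorphism of analytic spaces $\Ga\bs\Psi^r\cong\A^{r-1}\times\G_m$.

(The usual version of (2.2.2) in level $T$ identifies $\Ga(T)\bs\Om^r$, through the $e_\om(\om_j/T)$, with the complement of the $\F$-rational hyperplanes in $\BP^{r-1}$. Pass to cones and divide by ${\rm GL}(r,\F)$.)

{\bf 2.3 Proposition.} {\it If $\om_n,\om\in\oP$ and $g(\om_n)\to g(\om)$, then $\ga_n\om_n\to\om$ for suitable $\ga_n\in\Ga$.}

\begin{proof}
Write $\La_n,e_n$ and $\La,e$ for the lattices and exponential functions, and let $\om\in\Psi_U$.

(i) {\it $e_n\to e$ uniformly on each ball.} If $\la$ is a shortest non-zero vector of $\La_n$, then $e_n(\la/T)$ is a root of $\phi_T^{\om_n}$ of absolute value $|\la|/q$. Since the $g(\om_n)$ are bounded, the non-zero roots stay away from $0$. So there is $\beta>0$ such that all non-zero vectors of $\La$ and of the $\La_n$ have length $\geq\beta$. Then $|\alpha_k(\om_n)|\leq\beta^{1-q^k}$, and $\alpha_k(\om_n)\to\alpha_k(\om)$ by (2.1.2). This gives uniform convergence on $|z|\leq\beta/q$, which spreads to every ball by $e_n(Tz)=\phi_T^{\om_n}(e_n(z))$.

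(ii) {\it We have $d(z,\La)\leq|e(z)|$, and likewise for $\La_n$.} By periodicity assume $|z|=d(z,\La)$. Then $|z-\la|=\max(|z|,|\la|)$ for $\la\in\La$, so each factor $1-z/\la$ has absolute value $\geq1$.

(iii) Let $v_1,\ldots,v_s$ be a basis of $L_U$. By (i) and (ii), $d(\om(v_j),\La_n)\to0$. Hence there are linear maps $\eta_n:U\to\Ci$ with $\eta_n(L_U)\subset\La_n$ that converge pointwise to $\om$. By (1.2.2) they are injective for large $n$. We claim:

(2.3.1) Given $R\geq\beta$, for large $n$ each $\la\in\La_n$ with $|\la|\leq R$ lies in $\eta_n(L_U)$.

Indeed, for large $n$ all such $\la$ satisfy $|e(\la)|=|e(\la)-e_n(\la)|<\beta$. So $|\la-\om(v)|<\beta$ for some $v\in L_U$. As $|\om(v)|\leq R$, we have $|\eta_n(v)-\om(v)|\leq\eps_nR<\beta$. Thus $\la-\eta_n(v)\in\La_n$ is shorter than $\beta$, and vanishes.

(iv) For large $n$, each element of $\eta_n(U)$ is congruent modulo $\eta_n(L_U)$ to one of length $\leq\max|\om(v_j)|$. So (2.3.1) gives $\La_n\cap\eta_n(U)=\eta_n(L_U)$, and this module is a direct summand of $\La_n$. Therefore $\eta_n$ extends to a point of $\oP$ with lattice $\La_n$. By (1.2.1) this point has the form $\ga_n\om_n$, and (2.3.1) is condition (1.3)(b).
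\end{proof}

\sect{3. Eisenstein series.}

(3.1) A function $f$ on $\Psi^r$ or $\oP$ has {\em weight} $k$ if $f(c\om)=c^{-k}f(\om)$ for $c\in\Ci^*$. A {\em weak modular form} of weight $k\geq0$ and level $N$ is a holomorphic $\Ga(N)$-invariant function of weight $k$ on $\Psi^r$. It is a {\em modular form} if it extends continuously to $\oP$, as in \cite[(7.8.1)]{G4}. By Lemma 1.4 the extension is unique, invariant, and of weight $k$. The modular forms span a graded algebra $\Mod(N)$, on which $G$ acts by $f\mapsto f\circ\ga$. It is a domain, because $\Psi^r$ is smooth and connected. (Connectedness is classical, and is proved again in 5.4.)

(3.2) For $u\in N^{-1}L/L$ put
$$E_u(\om)=\sum_{v\in u+L}\om^*(v)=N\sum_{v\in Nu+NL}\om^*(v).$$
The series converges uniformly on affinoid subspaces of each $\Psi_U$, so it is holomorphic there. Clearly $E_u(\ga\om)=E_{u\ga}(\om)$ and
$$|E_u(\om)|\leq|N|\,\|\om\|,\qquad|E_u(\om)-E_u(\eta)|\leq|N|\,\delta(\om,\eta).\leqno{(3.2.1)}$$
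Thus $E_u$ is a modular form of weight $1$. Let ${\rm Eis}_1(N)$ be the vector space and $\Eis(N)$ the graded algebra generated by the $E_u$. For $u\in\MT(N)$ and $\om\in\Psi_U$, the series for $1/e_\om$ gives
$$E_u(\om)=\begin{cases}e_\om(\om(u))^{-1}\neq0&\text{if }u\in N^{-1}L_U/L_U,\\0&\text{otherwise.}\end{cases}\leqno{(3.2.2)}$$
Hence $\phi_N(X)=NX\prod_{u\in\MT(N)}(1-E_uX)$ on all of $\oP$, and (2.1.2) yields
$$\Mod\subset\Eis(N)\subset\Mod(N).\leqno{(3.2.3)}$$

{\bf 3.3 Proposition.} {\it $\dim{\rm Eis}_1(N)=c_r(N)$.}

\begin{proof}
For $m\in P$ let $F_m(\om)=\sum\om^*(v)$, summed over the primitive $v\in L$ that reduce to $m$. Then $F_{cm}=c^{-1}F_m$ for $c\in\F^*$. Let $S$ represent $P/\F^*$. Each $m\in S$ is a row of a matrix in ${\rm SL}(r,A/N)$, so it has a primitive lift $v$. At the point $v\mapsto1$ of $\Psi_{Kv}$ we have $F_m=1$ and $F_{m'}=0$ for the other $m'\in S$. So the $F_m$ with $m\in S$ are linearly independent.

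A non-zero vector of $L$ is uniquely a monic multiple of a primitive vector. Thus for $n\in L/NL$,
$$N^{-1}E_{n/N}=\sum_{m\in P}\Big(\sum_{a\text{ monic},\ am=n}a^{-1}\Big)F_m.$$
So ${\rm Eis}_1(N)$ lies in the span of the $F_m$. Since $|a^{-1}|<1$ for monic $a\neq1$, the matrix expressing $(N^{-1}E_{n/N})_{n\in S}$ through $(F_m)_{m\in S}$ differs from the identity by entries of absolute value $<1$. It is therefore invertible.
\end{proof}

{\bf 3.4 Proposition.} {\it $\Mod(N)^G=\Mod$.}

\begin{proof}
The $g_j$ are $\Ga$-invariant modular forms of weight $q^j-1$. Conversely, let $h$ be a $\Ga$-invariant modular form of weight $k$. By (2.2.1), $h=H\circ g$ with a function $H$ on $\Ci^r\setminus\{0\}$, which is continuous by Proposition 2.3. By (2.2.2), for $x_r\neq0$ we have
$$H(x)=\sum_{m\in\mathbb Z}H_m(x')x_r^m,\qquad x'=(x_1,\ldots,x_{r-1}),$$
with entire functions $H_m$. Near $(1,0,\ldots,0)$, $H$ is bounded by some $M$. Cauchy's inequalities give $|H_m(x')|\rho^m\leq M$ for all $x'$ in a polydisc and all small $\rho\in q^{\mathbb Q}$. So $H_m=0$ for $m<0$, and $H$ is a power series. Only the finitely many monomials of weight $k$ can occur in it.
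\end{proof}

\sect{4. The projective embedding.}

{\bf 4.1 Proposition.} {\it Let $R$ be $\Eis(N)$ or $\Mod(N)$. Evaluation is a bijection from $\Ga(N)\bs\oP$ to the set of $\Ci$-algebra homomorphisms $\chi:R\to\Ci$ with $\chi(g)\neq0$.}

\begin{proof}
We have $R^G=\Mod$ by (3.2.3) and 3.4. A finite group acting on a ring permutes transitively the primes above a given prime of the invariant ring (\cite[V, \S2.2]{Bo}). Given $\chi$, there is $\om$ with $g(\om)=\chi(g)$ by (2.2.1). Hence $\chi$ is evaluation at some $\ga\om$.

Now suppose that $\om\in\Psi_U$ and $\om'$ give the same homomorphism. Then $g(\om')=g(\om)$, so $\om'=\ga\om$ with $\ga\in\Ga$, and $E_{u\ga}(\om)=E_u(\om)$ for all $u$. Since $e_\om$ is injective on $\Ci/\La_\om$, (3.2.2) shows that $u\ga=u$ for all $u\in N^{-1}L_U/L_U$. If $U=V$, this says $\ga\in\Ga(N)$. Otherwise, in a basis of $L$ that ends with a basis of $L_U$,
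$$\ga\equiv\begin{pmatrix}a&b\\0&1\end{pmatrix}\pmod N,\qquad\det a=\det\ga\in\F^*.$$
The block $a$ lifts to an invertible matrix over $A$. So $\ga$ is congruent to some $\sigma\in\Ga$ of exactly this shape. Then $\sigma\om=\om$, and $\om'=\ga\sigma^{-1}\om\in\Ga(N)\om$.
\end{proof}

Let $I$ be the irrelevant ideal of $\Eis(N)$, and put
$$Y={\rm Spec}\,\Eis(N)\setminus\{I\},\qquad\oM={\rm Proj}\,\Eis(N)=\G_m\bs Y.$$
Thus $Y$ lies in the dual space ${\rm Eis}_1(N)^\wedge$.

{\bf 4.2 Theorem.} {\it
\begin{itemize}
\item[(i)] $Y$ and $\oM$ are irreducible varieties, and $\oM$ is closed in $\BP({\rm Eis}_1(N)^\wedge)\cong\BP^{c_r(N)-1}$.
\item[(ii)] Evaluation of Eisenstein series defines strong homeomorphisms
$$\widetilde j_N:\Ga(N)\bs\oP\longrightarrow Y,\qquad j_N:\Ga(N)\bs\oO\longrightarrow\oM,$$
which are holomorphic on each stratum.
\item[(iii)] They map the analytic spaces $\Ga(N)\bs\Psi^r$ and $M^r(N)=\Ga(N)\bs\Om^r$ isomorphically onto the open subvarieties where $E_u\neq0$ for all $u\in\MT(N)$. These subvarieties are smooth.
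\end{itemize}}

\begin{proof}
(i) $\Eis(N)$ is a domain generated by ${\rm Eis}_1(N)$, whose dimension is given by 3.3. In (ii) and (iii) it suffices to treat $\widetilde j_N$ and then divide by $\G_m$.

(ii) The fiber of ${\rm Spec}\,\Eis(N)$ above $g=0$ is one $G$-orbit, so it is $\{I\}$. Thus $\widetilde j_N$ is bijective by 4.1. By (3.2) it is continuous, and holomorphic on strata. Suppose $\widetilde j_N(\om_n)\to\widetilde j_N(\om)$. Then $g(\om_n)\to g(\om)$, so $\ga_n\om_n\to\om$ by 2.3. Split the sequence into finitely many subsequences according to the class $\ga\Ga(N)$ of $\ga_n$. Along each infinite one, $\om_n\to\ga^{-1}\om$ in $\Ga(N)\bs\oP$. By continuity, $\ga^{-1}\om$ and $\om$ have the same image in $Y$, so they agree modulo $\Ga(N)$. Hence the inverse of $\widetilde j_N$ is continuous.

(iii) By (3.2.2), the image $Y^\circ$ of $\Psi^r$ is the locus where no $E_u$ with $u\in\MT(N)$ vanishes. By (2.2.1) it also equals ${\rm Spec}\,\Eis(N)[g_r^{-1}]$. The group $G$ acts freely on its points, because $\Ga$ acts freely on $\Psi^r$. So $Y^\circ$ is an \'etale $G$-torsor over $G\bs Y^\circ=\A^{r-1}\times\G_m$ (\cite[\S7]{Mu}), and in particular smooth. By (2.2.2), $\Ga(N)\bs\Psi^r$ is an \'etale $G$-torsor over the same base. The map $\widetilde j_N$ between them is a morphism of torsors, hence an isomorphism.
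\end{proof}

\sect{5. A Schwarz lemma.}

Put $\BB=\{\om\in\Psi^r:\|\om\|\leq1\}$. It consists of the points whose lattice has no non-zero vector of length $<1$. In 5.2 and 5.3, $f$ is any holomorphic function on $\Psi^r$ with $|f|\leq1$ on $\BB$.

(5.1) We need the Mittag-Leffler theorem (\cite[Proposition 2.2.6]{FP}). Let $D$ be the disc $|z|\leq q^m$, $m\geq1$, with finitely many disjoint discs $|z-w_l|<1$ removed from it. Each holomorphic function on the affinoid $D$ has a convergent expansion
$$h(z)=\sum_{n\geq0}a_n(z/T^m)^n+\sum_l\sum_{n\geq1}b_{l,n}(z-w_l)^{-n},$$
and all $|a_n|$ and $|b_{l,n}|$ are at most $\sup_D|h|$.

{\bf 5.2 Lemma.} {\it Fix $\xi\in\BB$, a basis $v_1,\ldots,v_r$ of $L$ and an index $j$. Put $W=\langle\xi(v_l):l\neq j\rangle$. For $z\notin W$, let $\xi_z\in\Psi^r$ arise from $\xi$ by changing the value at $v_j$ to $z$. If $x$ and $y$ have distance $\geq1$ from $W$, then $\xi_x,\xi_y\in\BB$ and
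$$|f(\xi_x)-f(\xi_y)|\leq\sup_{w\in W}\Big|\frac1{x-w}-\frac1{y-w}\Big|.$$}

\begin{proof}
Let $d(z,W)\geq1$. A vector in the lattice of $\xi_z$ either lies in $\La_\xi$, or equals $az+w$ with $0\neq a\in A$ and $w\in W$. In the second case its length is $\geq|a|\geq1$. So $\xi_z\in\BB$.

Closed balls in $W$ are compact. Hence $D=\{z:|z|\leq q^m,\ d(z,W)\geq1\}$ is an affinoid as in (5.1), with $w_l\in W$. For large $m$ it contains $x$ and $y$. The function $h(z)=f(\xi_z)$ is holomorphic and bounded by $1$ on $D$. As $|a^n-b^n|\leq|a-b|$ whenever $|a|,|b|\leq1$, its expansion gives
$$|h(x)-h(y)|\leq\max\Big(q^{-m}|x-y|,\ \max_l\Big|\frac1{x-w_l}-\frac1{y-w_l}\Big|\Big).$$
Let $m\to\infty$.
\end{proof}

{\bf 5.3 Theorem.} {\it For all $\om,\om'\in\BB$ we have $|f(\om)-f(\om')|\leq\delta(\om,\om')$.}

\begin{proof}
Let $\eps=\delta(\om,\om')$, where we may assume $0<\eps\leq1$. Call $v\in L$ {\em short} if $|\om^*(v)|>\eps$. By the ultrametric inequality, $\om'$ defines the same short vectors. Let $U$ be their $K$-span and $s=\dim U$, so $0\leq s\leq r$. We compare both $\om$ and $\om'$ with a third point $\eta$, which keeps the short vectors of $\om$ and sends a complement of $U$ far away in new directions.

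(i) {\it Construction of $\eta$.} The space $Z=\langle\om(V),\om'(V)\rangle$ has finite dimension. Elements of $\Ci^*$ whose absolute values lie in different classes of $q^{\mathbb Q}/q^{\mathbb Z}$ are orthogonal, so $Z$ accounts for only finitely many classes. Choose $r-s$ elements of $\Ci^*$ from different further classes. Their $\Ki$-span $\Theta$ has dimension $r-s$, and
$$|z+t|=\max(|z|,|t|)\qquad(z\in Z,\ t\in\Theta).\leqno{(5.3.1)}$$
Write $V=U\oplus U'$. Let $\theta:V\to\Theta$ be $K$-linear, zero on $U$, and map a basis of $U'$ to the chosen elements. For a large integer $n$ define a linear map $\eta:V\to\Ci$ by
$$\eta=\om\ \text{ on }U,\qquad\eta=T^n\theta\ \text{ on }U'.$$
It suffices to show, for $\xi=\om$ and for $\xi=\om'$, that $\eta\in\BB$ and $|f(\xi)-f(\eta)|\leq\eps$ for all large $n$.

(ii) {\it The steps from $\xi$ to $\eta$.} Choose a basis $v_1,\ldots,v_r$ of $L$ such that the $x_j=\xi(v_j)$ form an SMB. By orthogonality, a short vector involves only those $v_j$ that are themselves short. Hence $v_1,\ldots,v_s$ span $U$, and
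$$1\leq|x_j|<\eps^{-1}\ \ (j\leq s),\qquad|x_j|\geq\eps^{-1}\ \ (j>s).$$
Put $y_j=\eta(v_j)$, and replace $x_j$ by $y_j$ for $j=1,\ldots,r$ in turn. At step $j$, the space in Lemma 5.2 is
$$W_j=\langle y_1,\ldots,y_{j-1},x_{j+1},\ldots,x_r\rangle.$$
We check that the lemma applies at each step, with a bound $\leq\eps$.

(iii) {\it The steps $j\leq s$.} Here $y_j=\om(v_j)$, so $|x_j^{-1}-y_j^{-1}|\leq\eps<|x_j^{-1}|$. Therefore $|x_j-y_j|<|x_j|=|y_j|$, and the family remains orthogonal when $x_j$ is replaced by $y_j$. Thus both elements have distance $|x_j|\geq1$ from $W_j$, and for $w\in W_j$,
$$\Big|\frac1{x_j-w}-\frac1{y_j-w}\Big|\leq\frac{|x_j-y_j|}{|x_jy_j|}\leq\eps.$$

(iv) {\it The steps $j>s$.} Each $y_l$ is congruent to $T^n\theta(v_l)$ modulo $\langle y_1,\ldots,y_s\rangle$. So $W_j=W'\oplus W''$ with
$$W'=\langle y_1,\ldots,y_s,x_{j+1},\ldots,x_r\rangle\subset Z,\quad
W''=\langle\theta(v_{s+1}),\ldots,\theta(v_{j-1})\rangle\subset\Theta.$$
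The family $y_1,\ldots,y_s,x_{s+1},\ldots,x_r$ is orthogonal by (iii). With (5.3.1) we get
$$d(x_j,W_j)=|x_j|,\qquad d(y_j,W_j)=q^n\,d(\theta(v_j),W'').$$
The last distance is positive, since $\theta(v_{s+1}),\ldots,\theta(v_r)$ is a basis of $\Theta$. For large $n$, both $x_j$ and $y_j$ thus have distance $\geq\eps^{-1}\geq1$ from $W_j$. Each of the two fractions in Lemma 5.2 then has absolute value $\leq\eps$.
\end{proof}

{\bf 5.4 Remark.} Let $|f|\leq1$ on all of $\Psi^r$. Applying the theorem to $f(c^{-1}\,\cdot\,)$ at $c\om$ and $c\om'$ gives $|f(\om)-f(\om')|\leq|c|^{-1}\delta(\om,\om')$ for all large $|c|$. We recover the known fact (compare \cite{Be}) that bounded holomorphic functions are constant. In particular there are no non-trivial idempotents, so $\Psi^r$ is connected, as used in (3.1).

\sect{6. Modular forms.}

(6.1) We identify $\Om^r$ with the slice $\om_r=1$ of $\Psi^r$. Restriction then identifies the weak modular forms of (3.1) with the holomorphic functions $f$ on $\Om^r$ such that $f_{[\ga]_k}=f$ for $\ga\in\Ga(N)$. Here
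$$f_{[\ga]_k}(\om)=\Big(\sum_i\ga_{r,i}\om_i\Big)^{-k}f(\ga\om)\qquad(\ga\in\Ga,\ \om\in\Om^r),$$
with $\ga\om$ taken in $\Om^r$. On $\Psi^r$ this conjugate is simply $f\circ\ga$. The {\em fundamental domain} is
$$\BF=\{\om\in\Om^r:\ \om_r=1,\om_{r-1},\ldots,\om_1\text{ is an SMB of }\La_\om\}.$$
Its points have $\|\om\|=1$. As every lattice has an SMB,
$$\BB=\{c\,\ga\om:\ |c|\geq1,\ \ga\in\Ga,\ \om\in\BF\}\quad\text{in }\Psi^r.\leqno{(6.1.1)}$$

{\bf 6.2 Theorem.} {\it For a weak modular form $f$ of weight $k$ and level $N$, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is a modular form, that is, extends continuously to $\oP$;
\item[(b)] $f$ is integral over $\Mod$;
\item[(c)] each $f_{[\ga]_k}$ with $\ga\in G$ is bounded on $\BF$.
\end{itemize}}

\begin{proof}
By (6.1.1), and since $G$ is finite and $k\geq0$, (c) means that $f$ is bounded on $\BB$.

\fbox{(a) $\Rightarrow$ (b)} The polynomial $\prod_{\ga\in G}(X-f\circ\ga)$ has coefficients in $\Mod$ by 3.4.

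\fbox{(b) $\Rightarrow$ (c)} Elements of $\Mod$ are bounded on $\BB$ by (3.2.1) and (3.2.3). A root of a monic polynomial with bounded coefficients is bounded.

\fbox{(c) $\Rightarrow$ (a)} Let $|f|\leq M$ on $\BB$. Given $\om,\om'\in\Psi^r$, choose $c$ with $|c|=\max(\|\om\|,\|\om'\|)$ and apply Theorem 5.3 to $c\om$ and $c\om'$. This gives
$$|f(\om)-f(\om')|\leq M\max(\|\om\|,\|\om'\|)^{k-1}\,\delta(\om,\om').\leqno{(6.2.1)}$$
Now $\|\,.\,\|$ is locally constant on $\oP$, the subset $\Psi^r$ is dense, and $\Ci$ is complete. So $f$ extends to a function on $\oP$ that still satisfies (6.2.1).
\end{proof}

(6.3) Let $\mathfrak M$ be the restriction of $\mathcal O(1)$ to $\oM$. By 4.2(iii), the holomorphic sections of $\mathfrak M^{\otimes k}$ over $M^r(N)$ are the weak modular forms of weight $k$. The {\em Satake compactification} is the normalization $\nu:M^r(N)^{\rm Sat}\to\oM$.

{\bf 6.4 Theorem.} {\it
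\begin{itemize}
\item[(i)] $\Eis(N)$ and $\Mod(N)$ have the same quotient field, and $\Mod(N)$ is the integral closure of $\Eis(N)$ in it. In particular $\Mod(N)$ is finitely generated, and $M^r(N)^{\rm Sat}={\rm Proj}\,\Mod(N)$.
\item[(ii)] The normalization maps of $Y$ and $\oM$ are bijective.
\item[(iii)] A weak modular form of weight $k$ is modular if and only if it extends to a holomorphic section of $\nu^*\mathfrak M^{\otimes k}$. So holomorphic sections of $\mathfrak M^{\otimes k}$ over $\oM$ are modular forms, and the converse holds if $\oM$ is normal.
\end{itemize}}

\begin{proof}
(i) The group $G$ acts faithfully on both domains, with invariants $\Mod$. So both quotient fields have degree $\#G$ over that of $\Mod$, and they agree. Let $R$ be the integral closure of $\Eis(N)$ in this field. It contains $\Mod(N)$ by 6.2, and is integral over $\Mod$. As $Y^\circ$ is smooth, $R$ is contained in $\Eis(N)[g_r^{-1}]$, and it is a non-negatively graded subring (\cite[V, \S1.8]{Bo}). Its homogeneous elements are thus weak modular forms that satisfy 6.2(b). Hence $R=\Mod(N)$.

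(ii) By 4.1, both $Y$ and its inverse image in ${\rm Spec}\,R$ have the set of points $\Ga(N)\bs\oP$. Divide by $\G_m$ to get the assertion for $\oM$.

(iii) By GAGA, the holomorphic sections of $\nu^*\mathfrak M^{\otimes k}$ are the algebraic ones. These are the regular functions of weight $k$ on the inverse image of $Y$ in ${\rm Spec}\,R$. Its complement is finite, of codimension $r\geq2$ in a normal variety. So these functions are the elements of $R$ of weight $k$.
\end{proof}

\sect{7. Concluding remarks.}

(7.1) Inequality (6.2.1) is a quantitative form of (B). It bounds the distance between a modular form and its boundary values on all strata, with the single constant $M=\max_{\ga\in G}\sup_{\BF}|f_{[\ga]_k}|$.

(7.2) The tubular neighborhoods of \cite[Section 6]{G4} are a separate result, which is neither used nor reproved here. Our argument also does not decide whether $\oM$ is normal (\cite[Question 8.1]{G4}).

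\end{document}
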